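# Interference channels with an approximate common part: a single-letter bound with a penalty of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Chen's sufficient condition for sending correlated sources over an interference channel uses a function $K$ of the sources that both encoders know exactly. We prove that their inequalities remain sufficient, with an explicit additive penalty, when $K$ is replaced by arbitrary functions $K_1=f_1(S_1)$ and $K_2=f_2(S_2)$ that differ with probability $\epsilon$. The penalty is $O(\epsilon\log(1/\epsilon))$ with a constant depending on the single-letter distribution. It is also $O(\sqrt{\epsilon\log(1/\epsilon)})$ with a constant depending only on alphabet sizes. Converses valid for all codes show that both orders are optimal. On one small fixed channel, the new bound needs a rate margin of the optimal order $\epsilon\log(1/\epsilon)$. There the Liu–Chen bound needs a constant margin, and Padakandla's fixed-block-length bound needs a margin of order at least $\epsilon^{1/3}$.

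## 1. The problem and previous results

Alphabets are finite, logarithms are natural, $h$ is the binary entropy function, and $\bar j=3-j$. A memoryless source $(S_1,S_2)$ is sent over a memoryless channel $p(y_1,y_2|x_1,x_2)$, with one channel use per source letter. Encoder $j$ sees $S_j^n$, and receiver $j$ must recover $S_j^n$. The source is *admissible* if both error probabilities can be made to tend to zero.

A *test channel* is a law
$$p(u)\,p(w_1|u)\,p(w_2|u)\,p(x_1|s_1,u,w_1)\,p(x_2|s_2,u,w_2).$$
With the source and the channel, it determines a joint distribution. For arbitrary maps $f_j:\mathcal S_j\to\mathcal K$, put
$$K_j=f_j(S_j),\qquad \epsilon=\Pr(K_1\ne K_2),\qquad N=|\mathcal K|,\qquad L=\max_j|\mathcal Y_j|.$$
Padding the alphabets if necessary, we assume $N,L\ge2$. Define
$$\begin{aligned}
a_j&=I(S_jX_j;Y_j|K_jUW_1W_2), & b_j&=I(S_jX_j;Y_j|K_jUW_{\bar j}),\\
c_j&=I(S_jX_jW_{\bar j};Y_j|K_jUW_j), & e_j&=I(S_jX_jW_{\bar j};Y_j|K_jU),\\
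v_j&=I(S_jX_jUW_{\bar j};Y_j)-H(K_j), & m_j&=\min(e_j,v_j).
\end{aligned}$$
Let $\mathcal R$ be the set of $(R_1,R_2)$ for which there are $r_1,r_2\ge0$ such that, for $j=1,2$,
$$R_j-r_j<a_j,\qquad R_j<b_j,\qquad R_j-r_j+r_{\bar j}<c_j,\qquad R_j+r_{\bar j}<m_j. \tag{1}$$
This set is open and is closed under decreasing either coordinate. Eliminating $r_1,r_2$ and using $a_j\le c_j$ gives the equivalent system
$$\begin{gathered}R_j<\min(b_j,m_j),\qquad R_1+R_2<a_j+m_{\bar j},\\ R_1+R_2<c_1+c_2,\qquad 2R_j+R_{\bar j}<a_j+m_j+c_{\bar j}.\end{gathered}\tag{2}$$

**Theorem A (Liu and Chen [1, Theorem 1]).** *Let $K_1=K_2=K$ be the Gács–Körner common part of the source. If $(H(S_1|K),H(S_2|K))\in\mathcal R$ for some test channel, the source is admissible.*

Here (2) is their list of thirteen inequalities, and (1) is the system in their appendix.

Theorem A also holds with $K$ taken constant. Indeed, replacing a constant by the common part lowers $H(S_j)$ by exactly $H(K)$, and lowers each right side of (1) by at most $H(K)$.

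### The fixed-block-length bound

An arbitrarily small perturbation of the source can destroy its common part. Building on Dueck's example [2], Padakandla [3, 4] used this to show that Theorem A is not tight. He obtained new conditions by applying a common inner code of fixed length $l$ to $K_1$ and $K_2$. To my knowledge these are the best previous improvements of Theorem A for correlated sources.

His theorem [3, Theorem 2] uses a law $p_Up_{V_1}p_{V_2}p_{X_1|UV_1}p_{X_2|UV_2}$, with $p_U$ an $l$-type, and numbers $\delta>0$, $\beta\ge0$ and $0<\rho<\alpha$. Let $p_{\min}$ be the least positive probability of $K_1$, and let $E_r$ be the constant-composition random coding exponent. The source is admissible if
$$\phi:=1-(1-\epsilon)^l+2Ne^{-2\delta^2p_{\min}^2l}+\sum_je^{-l(E_r(\alpha+\rho,\,p_U,\,p_{Y_j|U})-\rho)}<\tfrac12,$$
$$\alpha+\beta\ge(1+\delta)H(K_1),\qquad \beta+H(S_j|K_1)+\Lambda_j<I(V_j;Y_j),$$
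where $\Lambda_j\ge h(\phi)$ is an explicit loss.

We compare our result with the following more generous condition, which allows conditional decoding and rate splitting at no extra cost.

**Condition (P).** There are maps $f_1,f_2$, a *source-independent* test channel (one in which $p(x_j|s_j,u,w_j)$ does not depend on $s_j$), an integer $l\geq 1$, and $\delta,\alpha,\beta,\phi\ge0$ such that:

- (P1) $\max\{1-(1-\epsilon)^l,\ 2Ne^{-2\delta^2p_{\min}^2l},\ |\mathcal U|^{-l}\}\le\phi<1/2$.
- (P2) $\alpha\le I(U;Y_j)$ for $j=1,2$, and $\alpha+\beta\ge(1+\delta)H(K_1)$.
- (P3) The rates $R_j'=\beta+H(S_j|K_1)+h(\phi)$ satisfy (1) with $e_j$ in place of $m_j$.

Padakandla's hypotheses imply (P), with $W_1,W_2$ constant. This holds because $E_r\le\ln|\mathcal U|$, because $E_r$ vanishes at rates at least $I(U;Y_j)$, and because $I(V_j;Y_j)\le I(X_j;Y_j|U)$.

## 2. New results

For a triple $(K,G,Y)$ with law $p(k)p(g)P(y|k,g)$, define
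$$\kappa(K,G,Y)=1-\sum_{k,y}p(k)\Big(\sum_gp(g)\sqrt{P(y|k,g)}\Big)^2\in[0,1].$$
By Jensen's inequality, $\kappa=0$ exactly when $I(G;Y|K)=0$. For an integer $d\ge1$, put
$$\lambda_d(K,G,Y)=\min\Big\{I(G;Y|K),\ \ \frac{6\ln(NLd)}d,\ \ NL\,e^{-\kappa^2d/(24N)}\Big\}.$$
For $T\subseteq\{1,2\}$, write $W_T=(W_j)_{j\in T}$ and $G_T=(U,W_T)$.

**Theorem 1.** *Take any source, any maps $f_1,f_2$, any test channel and any integer $d\ge1$. Put*
$$\Delta_j=h(\epsilon)+\big(1-(1-\epsilon)^d\big)\ln L+\max_T\lambda_d(K_j,G_T,Y_j).$$
*If $\big(H(S_1|K_1)+\Delta_1,\ H(S_2|K_2)+\Delta_2\big)\in\mathcal R$, the source is admissible.*

**Corollary 2.** *Let $\omega=\epsilon\,\ln L\,\ln(NL/\epsilon)$, with $\omega=0$ at $\epsilon=0$. Let $\kappa_0$ be the least positive number among the eight values $\kappa(K_j,G_T,Y_j)$, or $1$ if all vanish. Then Theorem 1 holds with both $\Delta_j$ replaced by*
$$\Delta=\min\{\,10\sqrt\omega,\ \ 27N\omega/\kappa_0^2\,\}.$$

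At $\epsilon=0$ this recovers Theorem A. It also contains (P) when $\epsilon$ is small.

**Proposition 3.** *Fix the channel, $N$, and a source-independent test channel. There is $\epsilon_0>0$ with the following property. If a source and maps $f_1,f_2$ have $\epsilon\le\epsilon_0$ and satisfy (P) with this test channel, for any $l,\delta,\alpha,\beta,\phi$, then they satisfy the condition of Corollary 2.*

### Strictness and optimality

Let $\Gamma(y|x)=(1-\theta)\mathbf 1\{y=x\}+\theta/q$, with $0<\theta<1$, be the symmetric channel on $q$ letters. Call its capacity $C$. We build an interference channel and a source from it.

*The channel.* The inputs are $X_j=(X_j',X_j'')\in[q]\times\{0,1\}$, and the outputs are $Y_j=(Y_j',Y_j'')$. The component $Y_j'$ is the output of $\Gamma$ on $X_j'$. If $X_1'=X_2'$, then $Y_j''=X_j''$. Otherwise $Y_j''$ is a fair coin. All noises are independent.

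*The source.* Let $S_j=(K_j,M_j)$. The bit $K_1$ is Bernoulli$(p)$ with $h(p)=C$. With probability $1-\sigma$ we have $K_2=K_1$, and otherwise $K_2$ is an independent copy of $K_1$. Thus $\epsilon=2\sigma p(1-p)$. The bits $M_1,M_2$ are independent of each other and of $(K_1,K_2)$, and $H(M_j)=\ln2-\gamma$. We call $\gamma$ the *margin*.

*The test channel.* Take $U$ uniform on $[q]$, $W_1,W_2$ constant, $X_j'=U$, and $X_1'',X_2''$ independent fair bits. Then $a_j=b_j=c_j=e_j=v_j=\ln2$. Hence
$$\text{the condition with penalty }\Delta\text{ holds exactly when }\gamma>\Delta. \tag{3}$$

**Theorem 4.** *Fix $q=3$, $p=1/2$, and $\theta$ such that $C=\ln2$. Let $0<\epsilon\le1/2$. There are absolute constants $c,c'>0$ such that:*

- *(a) Corollary 2 admits the source whenever $\gamma>c\,h(\epsilon)$.*
- *(b) For all small $\epsilon$, the source is not admissible if $\gamma<h(\epsilon)/4$.*
- *(c) Theorem A requires $\gamma>0.03$. Applied to the $l$-fold extension of the source and channel, it requires $\gamma\ge c'/\sqrt l$.*
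- *(d) Condition (P) requires $\gamma>\min\{0.03,\ 4\epsilon^{1/3}\}$.*
- *(e) For $\epsilon=10^{-6}$ and $\gamma=0.022$, Theorem 1 applies, while Theorem A and (P) both fail.*

**Theorem 5.** *Take $q=2$ and $\sigma=C=h(p)$, so that $N=2$ and $L=4$. For all small $p$, the source is not admissible if $\gamma\le\sqrt{h(\epsilon)}/14$.*

By (3), Theorem 4(b) shows that the order $\omega$ in Corollary 2 cannot be improved, even for a fixed channel and fixed $\kappa_0$. Theorem 5 shows that the order $\sqrt\omega$ cannot be improved among penalties that depend only on $\epsilon$ and the alphabet sizes.

**Scope.** The constants are not optimized, and containment of (P) is claimed only as stated in Proposition 3. I do not compare term by term with every variant in [3, 4]. Instead, Theorem 4(c) limits every inner block code of length $l$ followed by a Liu–Chen outer code. The fixed-block-length method needs $(1-\epsilon)^l>1/2$, hence $l<1/\epsilon$. At such lengths the margin is at least $c'\sqrt\epsilon$, whatever the inner code.

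**Method and credit.** Each symbol of the common codeword is a random function of $d$ randomly located source letters. The encoders then disagree in at most a fraction $d\epsilon$ of positions on average. Because the sets of locations overlap, the code avoids the $1/\sqrt l$ loss of a block code.

The idea of preserving correlation by short-range inner maps comes from [2–5]. Our ensemble is a nonlinear version of low-density generator matrix codes (see [6]) and resembles Goldreich's local functions [7]. Section 3.2 is in the spirit of the area theorem [8]. Section 3.3 is a Bhattacharyya first-moment estimate, related to the preimage bounds in [9].

## 3. Sparse random tables

In this section, subscripts are time indices. Fix $d$ and a law $p(k)p(g)P(y|k,g)$ with $|\mathcal K|\le N$ and $|\mathcal Y|\le L$. Let $K^n$ be i.i.d. with law $p(k)$.

Independently for each $i\le n$, draw $A_i$ uniformly from $[n]^d$, and draw a table $F_i:\mathcal K^d\to\mathcal G$ with i.i.d. entries of law $p(g)$. Write $\mathcal F_i=(A_i,F_i)$ and $\mathcal F^m=(\mathcal F_1,\dots,\mathcal F_m)$. Let $k[A_i]$ denote the $d$ letters of $k$ at the locations $A_i$. Put $G_i=F_i(K[A_i])$, and draw the $Y_i$ independently from $P(\cdot|K_i,G_i)$.

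Set $J=I(G;Y|K)$ and $\Theta=H(K)-I(KG;Y)=H(K|Y)-J$.

**Lemma 6.** $\displaystyle\limsup_{n\to\infty}\frac1nH(K^n|Y^n,\mathcal F^n)\le\Theta^++\lambda_d(K,G,Y)$.

We prove this for each of the three terms in $\lambda_d$. Letters of probability zero are discarded.

### 3.1 The first term

The tables are independent, so the triples $(K_i,G_i,Y_i)$ are i.i.d. copies of $(K,G,Y)$. Hence $H(K^n|Y^n,\mathcal F^n)\le nH(K|Y)=n(\Theta+J)$.

### 3.2 The second term

We may assume that every $P(y|k,g)$ is positive. Indeed, replacing each output by a uniform letter with small probability can only increase the equivocation, and $\Theta$ is continuous in that probability.

Put
$$\tau=\ln(NLd)>1,\qquad \psi(s)=\exp\Big(2-\frac{ds}{2\tau}\Big),\qquad s_m=\frac1nH(K^n|Y^n,\mathcal F^m).$$
The sequence $s_m$ is nonincreasing, and $s_0=H(K|Y)$. Steps 1–4 show that, for large $n$ and all $1\le m\le n$,
$$n(s_{m-1}-s_m)\ge J\big(1-\psi(s_{m-1})\big)-1/d. \tag{4}$$

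Fix $m$ and write $A_m=(t_1,\dots,t_d)$. For $0\le r\le d$, let
$$O=\big((Y_i)_{i\ne m},\mathcal F^{m-1}\big),\qquad O_r=(O,K_m,t_1,K_{t_1},\dots,t_r,K_{t_r}).$$
Note that $\mathcal F_m$ is independent of $(K^n,O)$.

**Step 1: the gain from one table.** By this independence and the chain rule,
$$\begin{aligned}n(s_{m-1}-s_m)&=I(K^n;\mathcal F_m|Y_m,O)\\&=I(Y_m;\mathcal F_m|K^n,O)-I(Y_m;\mathcal F_m|O)\\&\ge J-I(Y_m;\mathcal F_m|O_0).\end{aligned}\tag{5}$$

**Step 2: heavy and light entries.** Condition on $(O_0,A_m)$, with $K_m=k$, and let $\pi$ be the conditional law of $K[A_m]$. Given also $F_m$, the law of $Y_m$ is $\sum_z\pi(z)P(\cdot|k,F_m(z))$. Its average over $F_m$ is $P(\cdot|k)$.

Call $z$ *heavy* if $\pi(z)>e^{-\tau}$, and *light* otherwise. Let $w$ be the total light mass. If $w>0$, put
$$\nu=\sum_{z\text{ light}}\frac{\pi(z)}wP(\cdot|k,F_m(z)).$$
Relative entropy is at most $\chi^2$-divergence, and the table entries are independent. Therefore
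$$\mathbb E\,D\big(\nu\,\|\,P(\cdot|k)\big)\le\sum_{z\text{ light}}\frac{\pi(z)^2}{w^2}\sum_y\frac{\operatorname{Var}P(y|k,G)}{P(y|k)}\le\frac{Le^{-\tau}}w.$$
For each heavy $z$, the expected divergence of $P(\cdot|k,F_m(z))$ from $P(\cdot|k)$ is $J_k:=I(G;Y|K=k)$. Convexity of relative entropy and $Le^{-\tau}\le1/(2d)$ give
$$I(Y_m;\mathcal F_m|O_0)\le\mathbb E\big[J_{K_m}\mathbf 1\{K[A_m]\text{ is heavy}\}\big]+\frac1{2d}. \tag{6}$$

**Step 3: concentration of the posterior entropy.** Let $\iota=-\ln\Pr(K^n|O)$. Then $\iota=\ln\sum_k\Phi(k)-\ln\Phi(K^n)$, where
$$\Phi(k)=\prod_ip(k_i)\prod_{i<m}P\big(Y_i|k_i,F_i(k[A_i])\big)\prod_{i>m}P(Y_i|k_i).$$
Every factor lies between a positive constant and $1$.

Realize each $Y_i$ as a function of $(K_i,G_i)$ and an independent noise variable. Resampling $\mathcal F_i$ together with the $i$th noise changes $\iota$ by $O(1)$.

Let $\deg(t)$ be the number of $i$ for which $t$ occurs in $A_i$. Resampling $K_t$ changes at most $1+\deg(t)$ outputs and at most $2+\deg(t)$ factors of $\Phi(K^n)$. It therefore changes $\iota$ by $O(1+\deg(t))$. Also $\mathbb E\deg(t)^2\le d+d^2$.

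The Efron–Stein inequality [10] bounds the variance of a function of independent variables by half the sum of these expected squared changes. Hence $\operatorname{Var}\iota=O(n)$, uniformly in $m$.

Now put $\iota_r=-\ln\Pr(K^n|O_r)$, and let $\mathsf H_r=\mathbb E[\iota_r|O_r]$ be the entropy of the posterior law of $K^n$ given $O_r$. The difference $\iota-\iota_r$ is nonnegative and has mean at most $(d+1)\ln N$. So $\mathbb E|\mathsf H_r-\mathbb E\iota|=O(\sqrt n)$. Since $\mathbb E\iota\ge ns_{m-1}$, each event
$$\mathcal E_r=\{\mathsf H_r\ge n(s_{m-1}-1/d)\}$$
has probability $1-O(n^{-1/2})$, uniformly in $m$.

**Step 4: heavy entries are rare.** Let $\xi_r=-\ln\Pr(K_{t_r}|O_{r-1},t_r)$. Then $K[A_m]$ is heavy exactly when $\sum_{r=1}^d\xi_r<\tau$.

The location $t_r$ is uniform and independent of $(K^n,O_{r-1})$. Subadditivity of entropy therefore gives $\mathbb E[\xi_r|O_{r-1}]\ge\mathsf H_{r-1}/n$. Also $\Pr(\xi_r>u|O_{r-1})\le Ne^{-u}$, so
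$$\mathbb E[(\xi_r-\tau)^+|O_{r-1}]\le Ne^{-\tau}\le1/d.$$
Using $e^{-u}\le1-\frac12\min(u,1)$ for $u\ge0$, we get, on $\mathcal E_{r-1}$,
$$\mathbb E[e^{-\xi_r/\tau}|O_{r-1}]\le\exp\Big(-\frac{s_{m-1}-2/d}{2\tau}\Big).$$
Apply this successively to $\prod_r\mathbf 1_{\mathcal E_{r-1}}e^{-\xi_r/\tau}$, and then use Markov's inequality:
$$\Pr\Big(\sum_r\xi_r<\tau,\ \bigcap_{r<d}\mathcal E_r\ \Big|\ O_0\Big)\le\exp\Big(1-\frac{ds_{m-1}-2}{2\tau}\Big)\le\psi(s_{m-1}).$$
The variable $J_{K_m}$ is a function of $O_0$, is at most $\ln L$, and has mean $J$. So the right side of (6) is at most $J\psi(s_{m-1})+1/(2d)+O(n^{-1/2})$. With (5), this proves (4).

**Step 5: summation.** If $s_n\le6\tau/d$, we are done. Otherwise $\psi(s_m)<1/e$ for all $m$, and (4) gives
$$\frac Jn\le\Big(s_{m-1}-s_m+\frac1{nd}\Big)\big(1+2\psi(s_{m-1})\big).$$
Sum over $m$. Since $\psi$ is decreasing,
$$J\le s_0-s_n+2\int_{6\tau/d}^\infty\psi(s)\,\mathrm ds+\frac2d=s_0-s_n+\frac{4\tau}{ed}+\frac2d.$$
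Thus $s_n\le\Theta+6\tau/d$, as required.

### 3.3 The third term

If $\kappa=0$, the term is $NL\ge\ln N$ and there is nothing to prove. Assume $\kappa>0$, and put $x_0=\kappa^2/(24N)$. Then $H(K^n|Y^n,\mathcal F^n)=\mathbb E\ln Z$, where
$$Z=\sum_{\tilde k}\prod_i\frac{p(\tilde k_i)\,P(Y_i|\tilde k_i,F_i(\tilde k[A_i]))}{p(K_i)\,P(Y_i|K_i,G_i)}.$$
Let $Z_t$ be the part of the sum in which $\tilde k$ is at Hamming distance $t$ from $K^n$.

For fixed $k,\tilde k$ at distance $t=xn$, the pairs $(F_i(k[A_i]),F_i(\tilde k[A_i]))$ are independent over $i$. With probability $a=(1-x)^d$, such a pair reads one table entry twice. Otherwise it reads two independent entries.

**Near terms, $x\le x_0$.** Bound $\sqrt{Z_t}$ by the sum of the square roots of its terms. Fix the set of positions at which $k$ and $\tilde k$ differ, and take expectations. The result factors over $i$:

- A position of agreement contributes $a+(1-a)(1-\kappa)$.
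- A position of disagreement contributes at most $\sum_{k,k'}\sqrt{p(k)p(k')}\le N$.

Since $x\le\frac12$ and $1-a\ge\frac12\min(dx,1)$,
$$\mathbb E\sqrt{Z_t}\le\binom ntN^t\big(1-\kappa(1-a)\big)^{n-t}\le\exp\Big(n\Big[x\ln\frac{eN}x-\frac\kappa4\min(dx,1)\Big]\Big).$$
If $dx\le1$, maximizing over $x$ bounds the bracket by $Ne^{-\kappa d/4}$. If $dx>1$, the bracket is negative, because
$$x\ln(eN/x)\le2\sqrt{Nx/e}\le2\kappa/\sqrt{24e}<\kappa/4.$$

**Far terms, $x>x_0$.** Write $Z_t=e^\Sigma Z_t'$, where
$$\Sigma=\sum_i\ln\frac{P(Y_i)}{p(K_i)P(Y_i|K_i,G_i)}.$$
By the law of large numbers, $\Sigma/n\to\Theta$ in probability. Moreover, $\mathbb EZ_t'$ is the sum, over pairs $k,\tilde k$ at distance $t$, of
$$\prod_ip(k_i)p(\tilde k_i)\sum_y\frac{a\,\mathbb E[P(y|k_i,G)P(y|\tilde k_i,G)]+(1-a)P(y|k_i)P(y|\tilde k_i)}{P(y)}.$$
Keep $a$ fixed and extend the sum to all pairs. This gives
$$\mathbb EZ_t'\le\Big(1-a+a\sum_y\frac{\mathbb E[P(y|G)^2]}{P(y)}\Big)^n\le(1+aL)^n\le\exp(nLe^{-dx_0}).$$

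**Conclusion.** Apply Markov's inequality with factor $n^2$ to each near $\sqrt{Z_t}$ and each far $Z_t'$. With probability tending to one,
$$\frac1n\ln Z\le\max\{2Ne^{-\kappa d/4},\ \Theta+Le^{-dx_0}\}+o(1)\le\Theta^++NLe^{-dx_0}+o(1).$$
Finally, $1/Z$ is the posterior probability of $K^n$, so $\Pr(\ln Z>u)\le N^ne^{-u}$. Hence $\mathbb E(\ln Z-n\ln N)^+\le1$, and the exceptional event contributes $o(n)$ to $\mathbb E\ln Z$. This proves Lemma 6. ∎

## 4. Achievability

### Proof of Theorem 1

We construct a test channel for the $n$-fold extension and apply Theorem A to it with constant $K$.

**Construction.** Draw $A_1,\dots,A_n$ as in Section 3. Independently for each $i\le n$ and $z\in\mathcal K^d$, draw
$$(U_i(z),W_{1,i}(z),W_{2,i}(z))\sim p(u)p(w_1|u)p(w_2|u).$$
Let $\mathbf U=(A_i,U_i(\cdot))_{i\le n}$ and $\mathbf W_j=(W_{j,i}(\cdot))_{i\le n}$. Encoder $j$ draws its inputs independently over $i$ according to
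$$X_{j,i}\sim p\big(\cdot\,\big|\,S_{j,i},\ U_i(K_j[A_i]),\ W_{j,i}(K_j[A_i])\big).$$
The variables $\mathbf U,\mathbf W_1,\mathbf W_2$ have finite alphabets and are independent of the sources. Also $\mathbf W_1$ and $\mathbf W_2$ are conditionally independent given $\mathbf U$. So this is a test channel.

Consider receiver 1. Put
$$I_T=I(S_1X_1W_{T^c};Y_1|K_1G_T),\qquad \mathbf I_T=I(S_1^nX_1^n\mathbf W_{T^c};Y_1^n|\mathbf U\mathbf W_T).$$
Every test channel satisfies the Markov chain $W_1-(S_1,X_1,U,W_2)-Y_1$. So for $T=\{1,2\},\{2\},\{1\},\emptyset$, the numbers $I_T$ are $a_1,b_1,c_1,e_1$ respectively. Likewise, the $\mathbf I_T$ are the four right sides of (1) for the extension, since $m_1=e_1$ when $K$ is constant.

We claim that
$$\frac1n\mathbf I_T\ge H(K_1)+\min(I_T,v_1)-\Delta_1-o(1). \tag{7}$$

**Coupling.** Let $\bar Y^n$ be the output that receiver 1 would see if encoder 2 read its tables at $K_1[A_i]$ instead of $K_2[A_i]$. Couple the two systems so that $\bar Y_i=Y_{1,i}$ whenever $K_1[A_i]=K_2[A_i]$. Each position is exceptional with probability at most $1-(1-\epsilon)^d$.

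The set of exceptional positions is determined by $\mathbf U$ and the sequence $(\mathbf 1\{K_{1,t}\ne K_{2,t}\})_{t\le n}$. This sequence has entropy $nh(\epsilon)$. Therefore
$$H(\bar Y^n|Y_1^n,\mathbf U)\le nh(\epsilon)+n\big(1-(1-\epsilon)^d\big)\ln L. \tag{8}$$
Replacing $Y_1^n$ by $\bar Y^n$ in $\mathbf I_T$ increases it by at most this amount.

**The coupled system.** After the replacement, the chain rule splits the information as
$$I(K_1^n;\bar Y^n|\mathbf U\mathbf W_T)+I(S_1^nX_1^n\mathbf W_{T^c};\bar Y^n|K_1^n\mathbf U\mathbf W_T). \tag{9}$$
Condition on $K_1^n$ and all the $A_i$. The positions of the coupled system are then independent. At position $i$, the source letters, the table entries that are read, the inputs and the output have the single-letter law conditioned on $K_1=K_{1,i}$. The unread entries are independent of these. Hence the second term of (9) equals $nI_T$.

The first term is in the setting of Lemma 6 for the triple $(K_1,G_T,Y_1)$, with $\mathcal F^n=(\mathbf U,\mathbf W_T)$. It is therefore at least
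$$n\big[\min\{H(K_1),\,I(K_1G_T;Y_1)\}-\lambda_d(K_1,G_T,Y_1)-o(1)\big].$$
The chain rule gives $I(K_1G_T;Y_1)+I_T=H(K_1)+v_1$. Combining this with (8) and (9) proves (7).

**The inequalities.** Let $r_1,r_2$ satisfy (1) with $R_j=H(S_j|K_j)+\Delta_j$. The four left sides for receiver 1 are $R_1+\rho_T$, where $\rho_T=-r_1,\ 0,\ r_2-r_1,\ r_2$ respectively. Each $\rho_T$ is at most $r_2$, so
$$R_1+\rho_T<\min(I_T,v_1).$$
By (7), $nH(S_1)+n\rho_T<\mathbf I_T$ for all large $n$.

The same argument, with $K_2$ in place of $K_1$, applies to receiver 2 for the same construction. So for all large $n$, the extension satisfies (1) with splitting rates $nr_1,nr_2$. Theorem A gives reliable codes at all large multiples of $n$, and likewise of $n+1$. Concatenating one code of each kind covers all large lengths. ∎

### Proof of Corollary 2

If $\epsilon=0$, then $\Delta_j\to0$ as $d\to\infty$, and $\mathcal R$ is open. Otherwise put $B=\ln(NL/\epsilon)>1$, so that $\omega=\epsilon B\ln L$. We use $h(\epsilon)\le\epsilon B$ and $1-(1-\epsilon)^d\le d\epsilon$.

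For the first bound, put $y=\sqrt{B/(\epsilon\ln L)}\ge1$ and $d=\lceil3y\rceil\le4y$. Since $B\le NL/(e\epsilon)$, we have $d\le4\sqrt{NL}/\epsilon$, and hence $\ln(NLd)\le\frac52B$. The three terms of $\Delta_j$ are bounded by
$$h(\epsilon)\le\sqrt{\epsilon B\ln2}\le\sqrt\omega,\qquad d\epsilon\ln L\le4\sqrt\omega,\qquad \frac{6\ln(NLd)}d\le\frac{5B}y=5\sqrt\omega.$$

For the second bound, take $d=\lceil24NB/\kappa_0^2\rceil\le25NB/\kappa_0^2$. Every $\lambda_d$ is then at most $\epsilon$; it is zero when the corresponding $\kappa$ vanishes. So
$$\Delta_j\le2\epsilon B+25N\omega/\kappa_0^2\le27N\omega/\kappa_0^2.\qquad∎$$

### Proof of Proposition 3

For a source-independent test channel, $\kappa_0$ does not depend on the source. So $\Delta=O(\epsilon\ln(1/\epsilon))$. By Fano's inequality, the same bound holds for $H(K_1|K_2)$.

Condition (P1) forces $|\mathcal U|\ge2$. If $l\le\ln(1/\epsilon)/(2\ln|\mathcal U|)$, then $\phi\ge|\mathcal U|^{-l}\ge\sqrt\epsilon$. Otherwise $\phi\ge1-(1-\epsilon)^l=\Omega(\epsilon\ln(1/\epsilon))$. In both cases $h(\phi)=\Omega(\epsilon\ln^2(1/\epsilon))$. So for small $\epsilon$, and trivially for $\epsilon=0$,
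$$h(\phi)\ge\Delta+H(K_1|K_2).$$

Put $R_j=H(S_j|K_j)+\Delta$. Then $R_j\le R_j'$, so by (P3) only the constraints involving $v_j$ remain. By (P2),
$$R_j+H(K_j)\le H(K_1)+H(S_j|K_1)+\Delta\le\alpha+R_j'.$$
Hence $R_j+r_{\bar j}<I(U;Y_j)+e_j-H(K_j)=v_j$. ∎

## 5. Converses

We work with the family of Section 2. For $x\ne x'$, put
$$D_0=\frac{D(\Gamma(\cdot|x)\,\|\,\Gamma(\cdot|x'))}{\ln2}=\frac{1-\theta}{\ln2}\,\ln\Big(1+\frac{q(1-\theta)}\theta\Big).$$

An *$l$-letter scheme with slack $\xi$* consists of a variable $Q$ independent of the sources, and inputs $X_j^l$ generated from $(S_j^l,Q)$ with independent private randomness, such that
$$I(X_1^lX_2^l;Y_1^l|Q)\ge l\,(H(S_1)-\xi).$$
Such schemes arise in two ways.

- If the source is admissible, Fano's inequality gives schemes with arbitrarily small slack.
- For $\sigma>0$, every extension of the source has trivial common part. If Theorem A applies to the $l$-fold extension, the inequality $lH(S_1)<b_1$ gives an $l$-letter scheme with slack $0$ and $Q=(U,W_2)$.

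**Lemma 7.** *Given such a scheme, write $X=(X_1')^l$, $Y=(Y_1')^l$ and $\gamma'=\gamma+\xi$. Put $i_0=I(X;Y|Q)/l$, and $i_j=I(K_j^l;Y|Q)/l$ for $j=1,2$. Then $i_2\le i_1\le i_0\le C$, and*
$$C-i_0\le\gamma',\qquad i_0-i_2\le D_0\gamma',\qquad C-i_2\le\max(1,D_0)\,\gamma'.$$

*Proof.* Given $Q$, the chain $K_2^l-K_1^l-X-Y$ is Markov. This gives the ordering.

Let $\tilde X=(X_2')^l$, and let $\eta$ be the expected fraction of positions at which $X$ and $\tilde X$ differ. At those positions $Y_1''$ is pure noise, so
$$I(X_1^lX_2^l;Y_1^l|Q)\le l\,i_0+l(1-\eta)\ln2.$$
Since $H(S_1)=C+\ln2-\gamma$, this gives
$$(C-i_0)+\eta\ln2\le\gamma'. \tag{10}$$

Given $(K_2^l,Q)$, the word $\tilde X$ is independent of $(X,Y)$. Mutual information is at most the mean divergence from any reference output law, and we choose the law $\Gamma^l(\cdot|\tilde X)$. Thus
$$l(i_0-i_2)=I(X;Y|K_2^l,\tilde X,Q)\le\mathbb E\,D\big(\Gamma^l(\cdot|X)\,\|\,\Gamma^l(\cdot|\tilde X)\big)=l\,\eta D_0\ln2.$$
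Together with (10), this gives all three bounds. ∎

### Proof of Theorem 4

The equation $C=\ln2$ reads $h(2\theta/3)+(2\theta/3)\ln2=\ln(3/2)$. It gives $0.155<\theta<0.156$, and hence $1<D_0<3.5$.

**(a)** The test channel in (3) has a fixed $\kappa_0>0$, with $N=2$ and $L=6$. So $\Delta=O(h(\epsilon))$.

**(b)** Suppose the source is admissible with $\gamma<h(\epsilon)/4$. Choose a scheme with $\gamma'<h(\epsilon)/4$. Define $x\in[0,\frac12]$ by
$$h(x)=H(K_1^l|Y,Q)/l=\ln2-i_1.$$
Lemma 7 gives $h(x)\le3.5\gamma'<h(\epsilon)$, so $x<\epsilon$.

Write $x*\epsilon=x(1-\epsilon)+\epsilon(1-x)$. Mrs. Gerber's lemma [11], in conditional form, says that adding independent i.i.d. Bernoulli$(\epsilon)$ noise to a binary word of conditional entropy $lh(x)$ gives conditional entropy at least $lh(x*\epsilon)$. Here $K_1^l\oplus K_2^l$ is such a noise, independent of $(K_1^l,Y,Q)$. Thus
$$h(x*\epsilon)-h(x)\le i_1-i_2\le3.5\gamma'<\tfrac78h(\epsilon).$$
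The left side is nonincreasing in $x$ on $[0,\frac12]$. It is therefore at least $h(\epsilon*\epsilon)-h(\epsilon)=(1-o(1))h(\epsilon)$. This is a contradiction for small $\epsilon$.

**(c)** For a scheme with slack $0$, Lemma 7 gives
$$H(K_2^l|Y,Q)\le3.5\,\gamma\,l. \tag{11}$$
With probability $\theta^l$, all $l$ uses of $\Gamma$ output pure noise. So the left side is at least $\theta^l\,l\ln2$. For $l=1$ this gives $\gamma\ge\theta\ln2/3.5>0.03$.

For large $l$, fix the value of $Q$ and write $K=K_2^l$. Then
$$0\le-\ln P(K|Y)=(l\ln2-V)-T_1-T_2,$$
where
$$V=\ln\big(3^l\,\Gamma^l(Y|X)\big),\qquad T_1=\ln\frac{P(Y|K)}{\Gamma^l(Y|X)},\qquad T_2=\ln\frac{3^{-l}}{P(Y)}.$$
We have $\mathbb Ee^{T_1}=\mathbb Ee^{T_2}=1$, so $\mathbb ET_1^+\le1$ and $\mathbb ET_2^+\le1$. Hence
$$H(K|Y)\ge\mathbb E(l\ln2-V)^+-2.$$
By the symmetry of $\Gamma$, the variable $V$ is a sum of $l$ i.i.d. bounded nonconstant terms of mean $\ln2$, and its law does not depend on the scheme. The central limit theorem gives $\mathbb E(l\ln2-V)^+=\Omega(\sqrt l)$.

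Using the previous bound for the finitely many small $l$, we conclude that the left side of (11) is at least a positive constant times $\sqrt l$ for every $l$. This proves (c).

**(d)** Suppose (P) holds with $\gamma\le0.03$. Its maps need not be the obvious ones, so write $K_j^*=f_j(S_j)$. By (P2) and (P3),
$$H(S_1)+\delta H(K_1^*)+h(\phi)<I(U;Y_1)+I(X_1;Y_1|UW_2)\le I(X_1X_2;Y_1)\le2\ln2.$$
Thus
$$\gamma>\delta H(K_1^*)+h(\phi). \tag{12}$$
In particular $h(\phi)<0.03$, so $\Pr(K_1^*\ne K_2^*)\le\phi<0.005$.

Since $\gamma\le0.03$, each value of $M_j$ has probability at least $1/3$. Each source outcome with $K_1=K_2$ therefore has probability at least $1/36$. It follows that $f_1(k,m)=f_2(k,m')$ for all $k,m,m'$. So either both maps are constant, or $K_j^*=K_j$ up to a common relabelling.

If the maps are constant, (P3) gives a one-letter scheme with slack $0$. The proof of (c) then gives $\gamma>0.03$, a contradiction.

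Otherwise $p_{\min}=1/2$, and (P1) gives $4e^{-\delta^2l/2}<1/2$. Hence $\delta>2/\sqrt l$. Also $l\epsilon\le-\ln(1-\phi)\le1.01\phi$, so $h(\phi)\ge\phi\ln200\ge5l\epsilon$. By (12) and the arithmetic–geometric mean inequality,
$$\gamma>\frac{2\ln2}{\sqrt l}+5l\epsilon\ge3\big(5\epsilon(\ln2)^2\big)^{1/3}>4\epsilon^{1/3}.$$

**(e)** With $\epsilon=10^{-6}$ and $d=6000$,
$$\Delta_j\le h(10^{-6})+0.006\ln6+0.001\ln72000<0.022.$$
So Theorem 1 applies by (3). Theorem A and (P) fail by (c) and (d). ∎

### Proof of Theorem 5

Take a scheme with slack $\xi$. Let $\Omega\subseteq[l]$ be the random set of positions at which $K_2$ is copied from $K_1$. It is independent of $(K_1^l,Y,Q)$, and the other letters of $K_2^l$ are fresh randomness.

The letters of $K_1^l$ are independent. So conditioning on more of the earlier letters can only increase the information between $K_{1,t}$ and $Y$. The chain rule gives
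$$l\,i_2\le I(K_{1,\Omega};Y|\Omega,Q)\le(1-\sigma)\sum_tI(K_{1,t};Y|K_1^{t-1},Q)=(1-\sigma)\,l\,i_1.$$
Lemma 7 now yields
$$\sigma(C-\gamma')\le\sigma i_0\le i_0-i_2\le D_0\gamma'.$$
If the source is admissible, let $\xi\to0$ and use $\sigma=C$ to get
$$\gamma\ge\frac C{1+D_0/C}.$$

As $p\to0$, we have $b:=1-\theta\to0$, with $C\sim b^2/2$ and $D_0\ln2=b\ln\frac{1+b}{1-b}\sim2b^2$. Hence $D_0/C\to4/\ln2$. Also $\epsilon=2p(1-p)h(p)$, so
$$h(\epsilon)\sim4p^2\ln^2(1/p)\sim4C^2.$$
Therefore
$$\gamma\ge\frac{1-o(1)}{2(1+4/\ln2)}\sqrt{h(\epsilon)}.$$
Since $2(1+4/\ln2)<14$, the theorem follows. ∎
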